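\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Hup}{\mathrm{H}}
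\newcommand{\Hred}{\widetilde{\mathrm{H}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\et}{\textup{\'et}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Dcal}{\mathcal{D}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{\Large The Kan--Thurston theorem in algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a variety over a subfield $k \subset \CC$. We construct a separated $k$-scheme $Z$, locally of finite type, and a morphism $Z \to X$ such that $Z(\CC)$ is aspherical and $Z(\CC) \to X(\CC)$ is an isomorphism on cohomology with all local coefficients. This is an algebraic form of the Kan--Thurston theorem. In any bounded range of degrees, $Z$ can be replaced by an affine variety that is a $K(\pi,1)$ for both the analytic and the \'etale topology. So the cohomology ring of $X$, with its mixed Hodge structure and Galois action, is the low-degree cohomology of the fundamental group of an affine variety. The \'etale statement holds over every field of characteristic $0$.
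\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a subfield of $\CC$, and let $X$ be a \emph{variety} over $k$, that is, a reduced separated $k$-scheme of finite type. The \emph{Kan--Thurston theorem} \cite{KT} provides a discrete group $G$ and a continuous map $\mathrm{B}G \to X(\CC)$ that is an isomorphism on cohomology with all local coefficients (if $X(\CC)$ is connected). The group is built from a simplicial model of $X(\CC)$. It retains neither the mixed Hodge structure nor the Galois action on the cohomology of $X$.

The problem we address is to realize such a map by a morphism of $k$-schemes. Two results suggest that this should be possible. Artin showed that a smooth complex variety is Zariski-\emph{locally} a $K(\pi,1)$ \cite[Expos\'e XI]{SGA4}. Achinger proved a \emph{global} result in characteristic $p$: every connected affine $\Fp$-scheme is an \'etale $K(\pi,1)$ \cite[Theorem 1.1.1]{Ach17}. By Jouanolou's device, every quasiprojective variety in characteristic $p$ therefore receives a morphism from an \'etale $K(\pi,1)$ with the same prime-to-$p$ cohomology. This argument is unavailable in characteristic $0$, where a smooth affine quadric surface has the homotopy type of a $2$-sphere.

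We solve the problem in characteristic $0$, with no smoothness or projectivity assumption on $X$.

\begin{theorem}[Corollary \ref{cor:exact}]\label{intro:exact}
Let $X$ be a variety over $k \subset \CC$. There is a separated $k$-scheme $Z$, locally of finite type, and a morphism $f \colon Z \to X$ such that $Z(\CC)$ is aspherical and
\[
f^* \colon \Hup^*(X(\CC);L) \to \Hup^*(Z(\CC);f^*L)
\]
is an isomorphism for every local system of abelian groups $L$ on $X(\CC)$.
\end{theorem}

Like the complex of Kan and Thurston, the scheme $Z$ has infinitely many pieces. We deduce Theorem \ref{intro:exact} from a sharper statement about varieties, which also controls profinite completions. Call a variety \emph{good} if each component of its space of complex points is aspherical, with fundamental group good in the sense of Serre (Definition \ref{def:good}).

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:range}
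Let $X$ be a variety over $k \subset \CC$. There is a chain of closed immersions $Y^0 \subset Y^1 \subset \cdots$ of good affine varieties over $X$ such that, for every local system of abelian groups $L$ on $X(\CC)$, the map
\[
\Hup^i(X(\CC);L) \to \Hup^i(Y^n(\CC);L)
\]
is bijective for $i < n$ and injective for $i = n$.
\end{theorem}

\begin{corollary}[Corollary \ref{cor:etale}]\label{intro:etale}
Let $X$ be a variety over an arbitrary field of characteristic $0$, and let $n \geq 0$. There is an affine variety $Y$ that is an \'etale $K(\pi,1)$, and a morphism $Y \to X$ such that, for every finite locally constant abelian sheaf $M$ on $X$, the map
\[
\Hup^i_{\et}(X;M) \to \Hup^i_{\et}(Y;M)
\]
is bijective for $i<n$ and injective for $i=n$. The same holds after basechange to an algebraic closure.
\end{corollary}

\begin{example}
Suppose that $X$ is geometrically connected over $k \subset \CC$. Take $n > 2\dim X$ and $Y = Y^n$. We obtain isomorphisms
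\[
\Hup^i(X(\CC);\ZZ) \cong \Hup^i(\pi_1(Y(\CC));\ZZ)
\quad\text{and}\quad
\Hup^i_{\et}(X_{\kbar};\ZZ/m) \cong \Hup^i(\pi_1^{\et}(Y_{\kbar});\ZZ/m)
\]
for all $i<n$, a range containing all of the cohomology of $X$. They come from a $k$-morphism. Hence they respect cup products, mixed Hodge structures, and the action of $\mathrm{Gal}(\kbar/k)$.
\end{example}

The varieties $Y^n$ are in general reducible and singular, and their dimensions grow with $n$. They cannot be chosen projective, even for $X = \PP^1$ (Warning \ref{warn:projective}). We do not prove that a single variety of finite type works in all degrees at once, nor that the $Y^n$ can be chosen smooth when $X$ is smooth.

\subsection{Proof overview}

By resolution of singularities and Artin's theorem, $X$ has a hypercover by good affine varieties. The realization of this hypercover computes the cohomology of $X$, but it is not aspherical. There are two reasons for this: the face maps are not injective on $\pi_1$, and the boundaries of simplices are spheres. We remove each obstacle by a modification that cohomology does not see in the given range.

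For the first, we embed every good affine variety into a highly acyclic one, injectively on $\pi_1$ and on its profinite completion (Proposition \ref{prop:envelope}). The embedding is built from the diagonal and the two axes of a product $A \times A$, so it is algebraic. Multiplying the terms of the hypercover by these \emph{envelopes} turns the face maps into inclusions of closed subvarieties, all injective on $\pi_1$.

For the second, we replace the faces of a simplex by acyclic good complexes with good boundaries (Proposition \ref{prop:simplex}). These are realized algebraically as unions of affine spaces. The variety $Y^n$ is then an explicit union of products (Construction \ref{con:Y}).

Goodness is checked throughout by a single gluing criterion, Proposition \ref{prop:gluing}. Each stage of the construction comes with a map that verifies its hypothesis.

\subsection{Related work}

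Baumslag--Dyer--Heller \cite{BDH} and Maunder \cite{Mau} proved versions of the Kan--Thurston theorem for finite complexes, and Leary \cite{Lea} proved one for nonpositively curved cube complexes. We take three ideas from this literature. The first is to replace simplices by acyclic aspherical complexes. The second is to enlarge an amalgam by multiplying its edge group with an acyclic group. The third is the \emph{mitosis} of \cite{BDH}, which underlies Construction \ref{con:mitosis}. These works concern topological spaces and discrete groups. Standard acyclic groups such as Higman's have no nontrivial finite quotients, so they are of no use for \'etale statements. We use a small cancellation group in their place, relying on theorems of Wise \cite{Wis} and Agol \cite{Ago}.

On the algebraic side, Artin neighborhoods have long been used to compute cohomology from the fundamental groups of \emph{many} open subsets; see Kweon \cite{Kwe} for a recent account. Achinger \cite{Ach15} constructed such neighborhoods for log smooth families, and Arapura \cite{Ara} studied a Hodge-theoretic $K(\pi,1)$ property. We know of no earlier result that realizes the cohomology of an arbitrary variety in characteristic $0$ by a morphism from a \emph{single} $K(\pi,1)$.

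Proposition \ref{prop:gluing} is a variant of the criterion for goodness of amalgams due to Grunewald--Jaikin-Zapirain--Zalesskii \cite[\S3]{GJZ}. Realizing complexes as unions of linear spaces is a standard device; compare Kapovich--Koll\'ar \cite{KK}. To descend the \'etale $K(\pi,1)$ property from $\kbar$ to $k$, we use the fiber sequence of Haine--Holzschuh--Wolf \cite{HHW}.

\section{Background}

This section fixes terminology and records what we need from group theory and algebraic geometry. Until \S\ref{subsec:etale}, all varieties are over a fixed subfield $k \subset \CC$.

\subsection{Good spaces \& faithful maps}

\begin{notation}
A space is \emph{finite} if it has the homotopy type of a finite CW complex. It is \emph{aspherical} if $\pi_i = 0$ for $i \geq 2$ at every basepoint; we allow disconnected spaces. A nonempty space is \emph{$n$-acyclic} if its reduced integral homology vanishes in degrees $\leq n$, and \emph{acyclic} if this holds for all $n$.

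For a connected finite space $P$, the letter $N$ ranges over the finite index normal subgroups of $\pi_1(P)$, and $P_N \to P$ is the corresponding cover. Given a map $V \to P$, we put $V_N = V \times_P P_N$.
\end{notation}

\begin{definition}\label{def:good}
\hfill
\begin{enumerate}
\item A finite space is \emph{good} if it is aspherical and each of its components $P$ satisfies
\[
\colim_N \Hup^i(P_N;\Fp) = 0
\]
for all primes $p$ and all $i>0$.
\item A map of finite spaces is \emph{faithful} if, at every basepoint, it is injective on $\pi_1$ and on the profinite completion of $\pi_1$.
\end{enumerate}
\end{definition}

The vanishing in (1) is automatic for $i=1$. For aspherical $P$, it is equivalent to goodness of $\pi_1(P)$ in the sense of Serre \cite[Chapter I, \S2.6, Exercises]{Ser}. We do not require residual finiteness.

\begin{observation}\label{obs:basic}
We use the following facts freely.
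\begin{enumerate}
\item Finite disjoint unions and finite products of good spaces are good. For products, apply the K\"unneth formula to the cofinal system of subgroups $N_1 \times N_2$.
\item Composites and finite products of faithful maps are faithful. If $gf$ is faithful, then so is $f$.
\item Let $P$ be connected. A map $V \to P$ is injective on profinitely completed fundamental groups if and only if every principal bundle on $V$ with finite structure group becomes trivial on some $V_N$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:vanishing}
Let $V \to P$ be a faithful map, with $V$ good and $P$ connected. Then $\colim_N \Hup^i(V_N;\Fp) = 0$ for all primes $p$ and all $i>0$.
\end{lemma}

\begin{proof}
We may assume that $V$ is connected, with fundamental group $H \subset \pi_1(P)$. Every component of $V_N$ is isomorphic to the Galois cover of $V$ attached to $H \cap N$. By faithfulness, these subgroups are cofinal among the finite index subgroups of $H$. Since $V$ is good and $\Hup^i(H \cap N;\Fp)$ is finite, there is an $N' \subset N$ for which
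\[
\Hup^i(H \cap N;\Fp) \to \Hup^i(H \cap N';\Fp)
\]
is zero. Up to a deck transformation, this is the map induced by each component of $V_{N'} \to V_N$.
\end{proof}

We need one acyclic good space that is not contractible.

\begin{proposition}\label{prop:W}
There is a finite simplicial complex $W$ that is acyclic and good, together with a faithful loop $w \colon S^1 \to W$.
\end{proposition}

\begin{proof}
Let $W$ be a triangulation of the presentation complex of $\Gamma = \langle x,y \mid r_1,r_2\rangle$, where
\[
r_1 = x\prod_{i=101}^{200} x^iy^ix^{-i}y^{-i}
\quad\text{and}\quad
r_2 = y\prod_{i=201}^{300} y^ix^iy^{-i}x^{-i} .
\]
The matrix of exponent sums is the identity, so $W$ is acyclic.

The lengths of eight consecutive syllables determine the relator, the position in it, and the direction of reading. So a piece meets at most nine syllables and has length at most $2700$. Both relators have length greater than $60000$, and neither is a proper power. Thus the presentation satisfies $C'(1/6)$. Consequently $W$ is aspherical \cite{Hue}, the group $\Gamma$ is torsion-free and hyperbolic, and $x \neq 1$ in $\Gamma$ \cite[Chapter V]{LS}.

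Finitely presented $C'(1/6)$ groups act properly and cocompactly on CAT(0) cube complexes \cite{Wis}. Hyperbolic groups with such an action are virtually compact special \cite[Theorem 1.1]{Ago}. Hyperbolic virtually compact special groups are good (\cite{MZ}; see also \cite[Theorem 9]{KW}), and their quasiconvex subgroups are separable \cite{HW}. Hence $W$ is good, and $\langle x^m\rangle$ is separable for every $m$. It follows that the profinite topology of $\Gamma$ induces the full profinite topology on $\langle x \rangle \cong \ZZ$. Take $w$ to represent $x$.
\end{proof}

We fix $W$ and $w$ from now on, with $w$ based at a vertex.

\subsection{Gluing varieties}

We apply topological adjectives (good, faithful, $n$-acyclic) to varieties and their morphisms by passing to complex points.

\begin{recollection}\label{rec:triangulation}
For a variety $V$, the space $V(\CC)$ is finite. It can be triangulated so that finitely many given closed subvarieties become subcomplexes \cite{Hir}. In particular, if $V = V_1 \cup V_2$ is a union of closed subvarieties, then $V(\CC)$ is the homotopy pushout of $V_1(\CC)$ and $V_2(\CC)$ along their intersection.
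\end{recollection}

\begin{notation}
Let $S$ be a finite simplicial complex with $r$ vertices, identified with the standard basis vectors of $\Aff^r_k$. Write $\Aff S \subset \Aff^r_k$ for the union of the affine spans of the simplices of $S$. Simplicial maps induce morphisms. Subcomplexes give closed subvarieties, compatibly with unions and intersections. Induction on the number of simplices shows that $S \subset \Aff S(\CC)$ is a homotopy equivalence.
\end{notation}

\begin{lemma}\label{lem:pushout}
Let $f_1 \colon V_0 \to V_1$ and $f_2 \colon V_0 \to V_2$ be morphisms of affine varieties. There are an affine variety $P$, closed immersions $V_j \to P$ for $j=1,2$, and a homotopy equivalence between $P(\CC)$ and the homotopy pushout of
\[
V_1(\CC) \leftarrow V_0(\CC) \to V_2(\CC)
\]
that is compatible, up to homotopy, with the maps from the $V_j(\CC)$.
\end{lemma}

\begin{proof}
Choose a closed immersion $e \colon V_0 \to \Aff^r$. Then $(f_j,e) \colon V_0 \to V_j \times \Aff^r$ is a closed immersion. The ring
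\[
\mathcal{O}(V_1 \times \Aff^r) \times_{\mathcal{O}(V_0)} \mathcal{O}(V_2 \times \Aff^r)
\]
is reduced, and is finitely generated by the Artin--Tate lemma. Its spectrum $P$ is the union of the closed subvarieties $V_1 \times \Aff^r$ and $V_2 \times \Aff^r$, which meet in $V_0$. Embed $V_j$ as $V_j \times \{0\}$ and apply Recollection \ref{rec:triangulation}.
\end{proof}

\subsection{Hypercovers by Artin neighborhoods}

Given a local system $L$ on $X(\CC)$ and a variety $V$ over $X$, write $\RG(V;L)$ for the cochain complex of $V(\CC)$ with coefficients in the pullback of $L$. The following is standard.

\begin{proposition}\label{prop:hypercover}
For every variety $X$, there is an augmented simplicial variety $U_\bullet \to X$ such that each $U_m$ is affine and good, and
\[
\RG(X;L) \to \Tot \RG(U_\bullet;L)
\]
is a quasi-isomorphism for every local system of abelian groups $L$ on $X(\CC)$.
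\end{proposition}

\begin{proof}
Call a morphism a \emph{cover} if it is of universal cohomological descent on complex points. By \cite[5.3.5]{Del}, covers define a Grothendieck topology that contains proper surjections and open coverings, and hypercovers for this topology satisfy cohomological descent. By the inductive construction of split hypercovers \cite[\S6.2]{Del}, it suffices to cover every variety $V$ by a good affine variety.

Resolve the singularities of $V_{\kbar}$ and cover the resolution by finitely many Artin neighborhoods \cite[Expos\'e XI, 3.3]{SGA4}. These data, including the towers of elementary fibrations, descend to a finite extension $k' \supset k$. Let $U$ be the disjoint union of the neighborhoods, regarded as a $k$-variety. Then $U$ is affine and $U \to V$ is a cover. Each component of $U(\CC)$ is an iterated fiber bundle of smooth affine curves. So it is aspherical, and its fundamental group is an iterated extension of finitely generated free groups. Such groups are good \cite[Chapter I, \S2.6, Exercises]{Ser}.
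\end{proof}

\section{Acyclic envelopes}

Here we build the two families of spaces used to modify a hypercover. After proving the gluing criterion in \S\ref{subsec:gluing}, we construct envelopes of varieties in \S\ref{subsec:envelopes} and a substitute for the simplex in \S\ref{subsec:simplex}.

\subsection{Gluing good spaces}\label{subsec:gluing}

\begin{recollection}\label{rec:graph}
Let $V_1 \leftarrow V_0 \to V_2$ be $\pi_1$-injective maps of aspherical spaces. Then the homotopy pushout is aspherical, and the maps into it from $V_1$ and $V_2$ are $\pi_1$-injective. This is the basic theorem on graphs of groups \cite[Theorem 1B.11]{Hat}.
\end{recollection}

For the profinite analogue, we ask for injectivity into the pushout itself.

\begin{proposition}\label{prop:gluing}
Let $P$ be the homotopy pushout of a span $V_1 \leftarrow V_0 \to V_2$ of good spaces. If $V_0 \to P$ is faithful, then $P$ is good, and the maps $V_1 \to P$ and $V_2 \to P$ are faithful.
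\end{proposition}

\begin{proof}
Working one component at a time, we may assume that $P$ is connected. The maps $V_0 \to V_j$ are $\pi_1$-injective. By Recollection \ref{rec:graph}, the space $P$ is aspherical and the maps $V_j \to P$ are $\pi_1$-injective. For each $N$, the cover $P_N$ is the homotopy pushout of $V_{1,N} \leftarrow V_{0,N} \to V_{2,N}$.

Let $Q$ be a finite group and $\xi$ a principal $Q$-bundle on $V_1$. Since $V_0 \to P$ is faithful, $\xi$ becomes trivial on $V_{0,N}$ for some $N$. Choose a trivialization, and use it to glue $\xi|_{V_{1,N}}$ to the trivial bundle on $V_{2,N}$. The result is a $Q$-bundle on $P_N$. It becomes trivial on $P_{N'}$ for some $N' \subset N$, so $\xi$ becomes trivial on $V_{1,N'}$. By Observation \ref{obs:basic}(3), the map $V_1 \to P$ is faithful. The same argument applies to $V_2$.

Lemma \ref{lem:vanishing} now gives $\colim_N \Hup^i(V_{j,N};\Fp) = 0$ for $i>0$ and $j=0,1,2$. The colimit of the Mayer--Vietoris sequences of the $P_N$ shows that $\colim_N \Hup^i(P_N;\Fp) = 0$ for $i \geq 2$.
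\end{proof}

To check the hypothesis, it is enough to find a map from $P$ to some finite space whose restriction to $V_0$ is faithful.

\subsection{Envelopes of varieties}\label{subsec:envelopes}

The next construction raises acyclicity by one degree. It is the mitosis of \cite{BDH}, with the two new loops made homologically trivial.

\begin{construction}\label{con:mitosis}
Let $(A,a)$ be a connected pointed finite space. Define maps $A \to A \times A$ by
\[
i_1(z) = (z,a), \qquad i_2(z) = (a,z), \qquad \delta(z) = (z,z).
\]
Form $M$ by attaching two cylinders $A \times [0,1]$ to $A \times A$. The ends of the first are attached by $i_1$ and $i_2$, and those of the second by $i_1$ and $\delta$. The two segments $\{a\} \times [0,1]$ form a subspace $S^1 \vee S^1 \subset M$. Define $\mu(A)$ as the homotopy pushout of
\[
M \longleftarrow S^1 \vee S^1 \xrightarrow{\ w \vee w\ } W \vee W .
\]
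We map $A$ to $\mu(A)$ by $i_1$.
\end{construction}

\begin{lemma}\label{lem:mitosis}
Let $A$ be a connected good space.
\begin{enumerate}
\item The space $\mu(A)$ is good, and $A \to \mu(A)$ is faithful.
\item If $n \geq 1$ and $A$ is $(n-1)$-acyclic, then $\mu(A)$ is $n$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G = \pi_1(A,a)$. The space $M$ is the homotopy pushout of $A \times A$ and the two cylinders along four copies of $A$. By Recollection \ref{rec:graph}, the group $G \times G$ embeds in
\[
\pi_1(M) = \langle\, G \times G,\ s,\ t \mid s(g,1)s^{-1} = (1,g),\ t(g,1)t^{-1} = (g,g) \,\rangle .
\]
Let $G \to Q$ be a finite quotient. Through $i_1$, $i_2$, and $\delta$, the group $Q$ acts on the set $Q \times Q$ by translations in three ways. All three actions are free, so they are conjugate in $\Sym(Q \times Q)$. Hence $G \times G \to \Sym(Q \times Q)$ extends to $\pi_1(M)$. The restriction of this extension along $i_1$ has the same kernel as $G \to Q$. So $i_1 \colon A \to M$ is faithful. All four maps $A \to M$ are homotopic to $i_1$, and Proposition \ref{prop:gluing} shows that $M$ is good.

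Now attach the two copies of $W$ one at a time. Collapsing $A \times A$ and projecting the cylinders to $[0,1]$ retracts $M$ onto $S^1 \vee S^1$. So at each of the two steps, the attaching circle is a retract of the space built so far. The pushout therefore maps to $W$ by a map that restricts to $w$ on that circle. Two applications of Proposition \ref{prop:gluing} finish the proof of (1).

For (2), acyclicity of $W$ and excision give $\Hred_j(\mu(A)) \cong \Hup_j(M,S^1 \vee S^1)$. Hence there is an exact sequence
\[
\Hred_j(A)^{\oplus 2} \xrightarrow{\ \phi\ } \Hred_j(A \times A) \longrightarrow \Hred_j(\mu(A)) \longrightarrow \Hred_{j-1}(A)^{\oplus 2},
\]
where $\phi(\alpha,\beta) = (i_{2*}-i_{1*})\alpha + (\delta_*-i_{1*})\beta$. Let $j \leq n$. The last term vanishes. Since $A \wedge A$ is $(2n-1)$-acyclic, the two projections identify $\Hred_j(A \times A)$ with $\Hred_j(A)^{\oplus 2}$. In these coordinates $\phi(\alpha,\beta) = (-\alpha,\alpha+\beta)$, which is bijective.
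\end{proof}

\begin{proposition}\label{prop:envelope}
Let $U$ be a nonempty good affine variety. There is a chain of faithful closed immersions
\[
U \subset A_0 \subset A_1 \subset \cdots
\]
of good affine varieties such that $A_n$ is $n$-acyclic and $A_0$ has a $k$-point.
\end{proposition}

\begin{proof}
Choose a finite closed subvariety $F \subset U$ whose complex points meet every component of $U(\CC)$. Let $A_0$ be the result of applying Lemma \ref{lem:pushout} to $U \leftarrow F \to \Spec k$. Then $A_0(\CC)$ is connected and $A_0$ has a $k$-point $a$. Any map out of the finite set $F(\CC)$ is faithful. So $A_0$ is good and $U \to A_0$ is faithful, by Proposition \ref{prop:gluing}.

Suppose that $A = A_{n-1}$ has been constructed. By Lemma \ref{lem:mitosis}, it remains to realize $A(\CC) \to \mu(A(\CC))$ by a closed immersion of affine varieties. Represent $w$ by a simplicial map $J \to W$, where $J$ is a subdivided interval. Put
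\[
B = (A \times A) \vee \Aff W \vee \Aff W
\quad\text{and}\quad
D = (A \times \partial J) \cup (\{a\} \times \Aff J) \subset A \times \Aff J .
\]
Here a wedge of pointed varieties means the union of the axes in their product.

The two parts of $D$ meet scheme-theoretically in $\{a\} \times \partial J$. So morphisms out of them glue as soon as they agree at these two points. This gives two morphisms $D \to B$. The first is $i_1$ and $i_2$ on the ends, and maps $\Aff J$ to the first copy of $\Aff W$ by $w$. The second is $i_1$ and $\delta$ on the ends, and uses the second copy of $\Aff W$. On complex points, the homotopy pushout of
\[
B \longleftarrow D \sqcup D \longrightarrow (A \times \Aff J) \sqcup (A \times \Aff J)
\]
is $\mu(A(\CC))$. Let $A_n$ be the variety provided by Lemma \ref{lem:pushout}, and embed $A$ in it through $i_1 \colon A \to B$.
\end{proof}

\subsection{A simplex with good boundaries}\label{subsec:simplex}

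\begin{notation}\label{ntn:order}
Write $[n] = \{0,\ldots,n\}$, and write $\Pcal_n$ for the poset of nonempty subsets of $[n]$. List the nonempty finite subsets of $\NN$ as $I_1,I_2,\ldots$, in increasing order of $\sum_{i \in I} 2^i$. Every set comes after its proper subsets. The elements of $\Pcal_n$ form an initial segment of the list, ending with $[n]$.
\end{notation}

\begin{proposition}\label{prop:simplex}
There is a simplicial complex with finite subcomplexes $T_I$, indexed by the finite subsets $I \subset \NN$, that has the following properties. Write $\partial T_I = \bigcup_{J \subsetneq I} T_J$.
\begin{enumerate}
\item We have $T_\varnothing = \varnothing$ and $T_I \cap T_J = T_{I \cap J}$.
\item For nonempty $I$, the complex $T_I$ is acyclic and good, and $\partial T_I$ is good.
\item For $I \in \Pcal_n$, the inclusion $\partial T_I \subset T_{[n]}$ is faithful.
\end{enumerate}
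\end{proposition}

\begin{proof}
We construct $T_{I_1},T_{I_2},\ldots$ in order. Put $S_r = T_{I_1} \cup \cdots \cup T_{I_r}$. At stage $r$, we assume (1) and (2) for the complexes already defined, together with the following:
\begin{enumerate}
\item[(a)] The inclusion $\partial T_{I_j} \subset S_r$ is faithful for all $j \leq r$.
\item[(b)] There is a faithful map from $S_r$ to an acyclic good space $E$.
\end{enumerate}
For $r = 0$, take $E$ to be a point. Property (3) is the case of (a) in which $I_r = [n]$.

We first draw a consequence of (a). Let $\Dcal \subset \{I_1,\ldots,I_r\}$ be closed under passing to nonempty subsets, and put $T(\Dcal) = \bigcup_{J \in \Dcal} T_J$. We can pass from $\varnothing$ to $T(\Dcal)$, and from there to $S_r$, by attaching one $T_J$ at a time along $\partial T_J$. By (a), Proposition \ref{prop:gluing} applies at each step. So $T(\Dcal)$ and $S_r$ are good, and $T(\Dcal) \subset S_r$ is faithful.

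Now let $I = I_{r+1}$ and $C = \partial T_I \subset S_r$. By the previous paragraph, $C$ is good and the composite $C \to S_r \to E$ is faithful. Using simplicial approximation and a triangulated mapping cylinder, choose a finite simplicial complex $T_I$ that contains $C$ as a full subcomplex, such that $C \to E$ extends to a homotopy equivalence $T_I \to E$. Put $S_{r+1} = S_r \cup_C T_I$. Then (1) and (2) continue to hold.

The maps to $E$ glue to a map $g \colon S_{r+1} \to E$ whose restriction to $C$ is faithful. By Proposition \ref{prop:gluing}, the complex $S_{r+1}$ is good and $S_r \subset S_{r+1}$ is faithful. This proves (a) at stage $r+1$.

The map $g$ need not be faithful, so for (b) we enlarge $E$ in two steps. Let $E'$ be the homotopy pushout of
\[
S_{r+1} \longleftarrow S_r \sqcup T_I \longrightarrow E .
\]
The map $g$ induces a retraction $E' \to E$, and $S_r \sqcup T_I \to E$ is faithful. By Proposition \ref{prop:gluing}, the space $E'$ is good and $S_{r+1} \to E'$ is faithful. Writing $S_{r+1}$ as a double mapping cylinder, we see that $E'$ is obtained from $E$ by attaching both ends of $C \times [0,1]$ along the same map. That is,
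\[
E' \simeq E \cup_C (C \times S^1).
\]
Let $E''$ be the homotopy pushout of $E' \leftarrow C \times S^1 \to C \times W$, where the second map is $\mathrm{id} \times w$. Then
\[
E'' \simeq E \cup_C (C \times W).
\]
The evident map $E'' \to E \times W$ restricts to the faithful map $g|_C \times w$ on $C \times S^1$. So $E''$ is good and $E' \to E''$ is faithful. Finally, since $W$ is acyclic,
\[
\Hup_*(E'',E) \cong \Hup_*(C \times W,C) = 0 .
\]
Thus $E''$ is acyclic, and $S_{r+1} \to E''$ verifies (b).
\end{proof}

\section{The Kan--Thurston theorem}

Let $X$ be a variety, which we may assume is nonempty. In \S\ref{subsec:construction} we define the varieties $Y^n$ and show that they are good. In \S\ref{subsec:cohomology} we compute their cohomology and prove Theorems \ref{intro:exact} and \ref{intro:range}. The \'etale statement follows in \S\ref{subsec:etale}.

\subsection{The construction}\label{subsec:construction}

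\begin{notation}
Fix $\varepsilon \colon U_\bullet \to X$ as in Proposition \ref{prop:hypercover}. For a nonempty finite set $I \subset \NN$, put $U_I = U_{|I|-1}$. An inclusion $J \subset I$ of nonempty ordered sets determines a face map $U_I \to U_J$, written $u \mapsto u|_J$. For each $I$, use Proposition \ref{prop:envelope} to choose
\[
U_I \subset A_{I,0} \subset A_{I,1} \subset \cdots
\]
and a $k$-point of $A_{I,0}$.
\end{notation}

\begin{construction}\label{con:Y}
Let $n \geq 0$ and put $B^n = \prod_{K \in \Pcal_n} A_{K,n}$. For $I \in \Pcal_n$, define
\[
Y^n_I = U_I \times \prod_{K \in \Pcal_n,\ K \not\subset I} A_{K,n} .
\]
Map $Y^n_I$ to $X \times B^n$ by
\[
\bigl(u,(a_K)_{K \not\subset I}\bigr) \longmapsto \bigl(\varepsilon(u),\ (u|_K)_{K \subset I},\ (a_K)_{K \not\subset I}\bigr).
\]
Projecting further to the factors with $K = I$ or $K \not\subset I$ gives the product of $U_I \subset A_{I,n}$ with an identity map. This is a faithful closed immersion. Hence $Y^n_I \to B^n$ is a faithful closed immersion, and we may regard $Y^n_I$ as a closed subvariety of $X \times B^n$.

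If $J \subset I$, then $Y^n_I \subset Y^n_J$, and this inclusion lies over the face map $U_I \to U_J$. With $T_I$ as in Proposition \ref{prop:simplex}, define
\[
Y^n = \bigcup_{I \in \Pcal_n} Y^n_I \times \Aff T_I \ \subset\ X \times B^n \times \Aff T_{[n]} ,
\]
with its reduced structure. We regard $Y^n$ as a variety over $X$ by the first projection.

The inclusions $A_{K,n} \subset A_{K,n+1}$ and the chosen $k$-points of the new factors define a closed immersion $B^n \to B^{n+1}$. It carries $Y^n_I$ into $Y^{n+1}_I$ for all $I \in \Pcal_n$. So we obtain closed immersions $Y^n \subset Y^{n+1}$ over $X$.
\end{construction}

\begin{proposition}\label{prop:Ygood}
The variety $Y^n$ is affine and good.
\end{proposition}

\begin{proof}
The projection $q \colon Y^n \to B^n \times \Aff T_{[n]}$ is a closed immersion on each of the finitely many closed pieces $Y^n_I \times \Aff T_I$. So $q$ is proper and quasi-finite, hence finite. Its target is affine, so $Y^n$ is affine.

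Add the pieces one at a time, in the order of Notation \ref{ntn:order}. If $J$ precedes $I$, then $I \cap J \subsetneq I$, and the two pieces meet in $(Y^n_I \cap Y^n_J) \times \Aff T_{I \cap J}$. When $J \subsetneq I$, this intersection is $Y^n_I \times \Aff T_J$. Therefore $Y^n_I \times \Aff T_I$ meets the union of the earlier pieces in exactly
\[
Y^n_I \times \Aff(\partial T_I).
\]
Both the new piece and this intersection are products of good varieties. The restriction of $q$ to the intersection is the product of the faithful maps $Y^n_I \to B^n$ and $\Aff(\partial T_I) \to \Aff T_{[n]}$. By Recollection \ref{rec:triangulation}, Proposition \ref{prop:gluing}, and induction, each partial union is good.
\end{proof}

\subsection{Cohomology}\label{subsec:cohomology}

Write $\mathrm{D}^{\geq m}$ for the complexes of abelian groups whose cohomology vanishes in degrees $<m$. This class is closed under extensions and homotopy limits. Given a local system $L$ on a space $V$ and a finite space $F$, we use the K\"unneth formula in the form
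\begin{equation}\label{eq:kunneth}\tag{$*$}
\RG(V \times F;L) \simeq \mathrm{RHom}\bigl(C_*(F),\RG(V;L)\bigr).
\end{equation}

\begin{lemma}\label{lem:holim}
For every local system of abelian groups $L$ on $X(\CC)$, there is an equivalence
\[
\RG(Y^n;L) \simeq \holim_{I \in \Pcal_n} \RG(Y^n_I;L)
\]
compatible with the maps from $\RG(X;L)$.
\end{lemma}

\begin{proof}
Let $\Delta^I \subset \Delta^n$ be the face of the topological $n$-simplex spanned by $I$. Since faces are contractible, induction over $\Pcal_n$ gives a continuous map $\tau \colon \Aff T_{[n]}(\CC) \to \Delta^n$ carrying each $\Aff T_I(\CC)$ into $\Delta^I$. Each $T_I$ is acyclic. By Mayer--Vietoris and induction on the number of faces, $\tau$ is a homology equivalence from any union of the $\Aff T_I(\CC)$ to the corresponding union of faces. In particular, this applies to $\Aff(\partial T_I)(\CC) \to \partial\Delta^I$.

Consider the space
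\[
Y^\Delta = \bigcup_{I \in \Pcal_n} Y^n_I(\CC) \times \Delta^I \ \subset\ X(\CC) \times B^n(\CC) \times \Delta^n .
\]
As in the proof of Proposition \ref{prop:Ygood}, it is built by attaching $Y^n_I(\CC) \times \Delta^I$ along $Y^n_I(\CC) \times \partial\Delta^I$. The map $\mathrm{id} \times \tau \colon Y^n(\CC) \to Y^\Delta$ lies over $X(\CC)$ and respects these decompositions. By \eqref{eq:kunneth} and Mayer--Vietoris, it is an isomorphism on cohomology with coefficients in $L$.

Finally, $\Delta^I$ is the realization of the poset of nonempty subsets of $I$. So $Y^\Delta$ is the Bousfield--Kan model for the homotopy colimit of $I \mapsto Y^n_I(\CC)$ over $\Pcal_n^{\mathrm{op}}$. Taking cochains proves the claim.
\end{proof}

\begin{theorem}\label{thm:main}
The varieties $Y^0 \subset Y^1 \subset \cdots$ over $X$ are affine and good. For every local system of abelian groups $L$ on $X(\CC)$, the map
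\[
\Hup^i(X(\CC);L) \to \Hup^i(Y^n(\CC);L)
\]
is bijective for $i<n$ and injective for $i=n$.
\end{theorem}

\begin{proof}
The first claim is Proposition \ref{prop:Ygood}. For the second, Lemma \ref{lem:holim} reduces us to showing that the composite
\[
\RG(X;L) \longrightarrow \holim_{I \in \Pcal_n} \RG(U_I;L) \longrightarrow \holim_{I \in \Pcal_n} \RG(Y^n_I;L)
\]
has cone in $\mathrm{D}^{\geq n}$. We treat the two maps separately.

Restriction along the functor $\Pcal_n \to \boldsymbol{\Delta}_{\leq n}$ to the truncated simplex category does not change homotopy limits \cite[Lemma 1.2.4.17]{HA}. So by Proposition \ref{prop:hypercover}, the first map is
\[
\Tot \RG(U_\bullet;L) \to \Tot_n \RG(U_\bullet;L).
\]
The fiber of $\Tot_m \to \Tot_{m-1}$ is a direct summand of $\RG(U_m;L)[-m]$, and so lies in $\mathrm{D}^{\geq m}$. Hence the first map has fiber in $\mathrm{D}^{\geq n+1}$ and cone in $\mathrm{D}^{\geq n}$.

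The variety $Y^n_I$ is the product of $U_I$ with a finite product of $n$-acyclic varieties, and the latter is again $n$-acyclic. By \eqref{eq:kunneth}, the cone of $\RG(U_I;L) \to \RG(Y^n_I;L)$ lies in $\mathrm{D}^{\geq n+1}$. Taking homotopy limits, so does the cone of the second map.
\end{proof}

To treat all degrees at once, we form an algebraic mapping telescope.

\begin{corollary}\label{cor:exact}
There is a separated $k$-scheme $Z$, locally of finite type, and a morphism $Z \to X$ such that $Z(\CC)$ is aspherical and $Z(\CC) \to X(\CC)$ is an isomorphism on cohomology with coefficients in every local system of abelian groups on $X(\CC)$.
\end{corollary}

\begin{proof}
Let $R_m$ be the subdivided interval with vertices $0,\ldots,m+1$. For $n \leq m$, let $\ell_n \subset \Aff R_m$ be the line through the vertices $n$ and $n+1$. Put
\[
Z_m = \Bigl(\,\bigcup_{n \leq m} Y^n \times \ell_n\Bigr) \smallsetminus \bigl(Y^m \times \{m+1\}\bigr) \ \subset\ Y^m \times \Aff R_m .
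\]
Then $Z_m$ is a variety over $X$ and is open in $Z_{m+1}$. So $Z = \bigcup_m Z_m$ is a separated $k$-scheme over $X$, locally of finite type.

Contracting each complex line $\ell_n(\CC)$ onto its real segment deforms $Z(\CC)$ onto the mapping telescope of $Y^0(\CC) \to Y^1(\CC) \to \cdots$. A telescope of aspherical spaces is aspherical. By Theorem \ref{thm:main}, each tower $\{\Hup^i(Y^n(\CC);L)\}_n$ is eventually constant with value $\Hup^i(X(\CC);L)$. The Milnor exact sequence completes the proof.
\end{proof}

In other words, $Z(\CC) \to X(\CC)$ is an acyclic map. If $X(\CC)$ is connected, it is therefore the plus construction of $\mathrm{B}\pi_1(Z(\CC))$ with respect to a perfect normal subgroup \cite{HH}.

\begin{warning}\label{warn:projective}
Theorem \ref{thm:main} fails if one asks for $Y^n$ to be projective whenever $X$ is. Suppose that $Y$ is a projective complex variety, and that $f \colon Y \to \PP^1$ is an isomorphism on rational cohomology in degrees $\leq 2$. An ample class on $Y$ is then pulled back from $\PP^1$. So $f$ contracts no curve, and $Y$ has dimension $1$. Since $\Hup^1(Y(\CC);\QQ) = 0$, its irreducible components are rational. The normalization of one of them is a map $\PP^1 \to Y$ whose composite with $f$ has positive degree. Hence $Y(\CC)$ is not aspherical.
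\end{warning}

\subsection{The \'etale theorem}\label{subsec:etale}

Now let $k$ be any field of characteristic $0$, with algebraic closure $\kbar$.

\begin{recollection}\label{rec:etale}
A variety $V$ is an \emph{\'etale $K(\pi,1)$} if its profinite \'etale homotopy type is $1$-truncated. Equivalently, on each connected component, \'etale cohomology with finite locally constant coefficients agrees with the continuous cohomology of the profinite \'etale fundamental group. This holds if and only if every such cohomology class of positive degree dies on a finite \'etale cover \cite[Proposition 3.4]{Ach15}. We use three facts.
\begin{enumerate}
\item Over $\CC$, finite \'etale covers and cohomology with finite locally constant coefficients agree with their topological counterparts \cite[Expos\'e XII, 5.1]{SGA1}, \cite[Expos\'e XVI, 4.1]{SGA4}.
\item Both are unchanged by extensions of algebraically closed fields of characteristic $0$ \cite[Expos\'e XIII, 4.6]{SGA1}, \cite[Expos\'e XVI, 1.6]{SGA4}.
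\item The profinite \'etale homotopy type of $V_{\kbar}$ is the fiber of the map from that of $V$ to $\mathrm{B}\mathrm{Gal}(\kbar/k)$ \cite[Corollary 3.21]{HHW}. So if $V_{\kbar}$ is an \'etale $K(\pi,1)$, then so is $V$.
\end{enumerate}
\end{recollection}

\begin{corollary}\label{cor:etale}
Let $X$ be a variety over $k$, and let $n \geq 0$. There are an affine variety $Y$ and a morphism $Y \to X$ such that, for $K = k$ and for $K = \kbar$:
\begin{enumerate}
\item The variety $Y_K$ is an \'etale $K(\pi,1)$.
\item For every finite locally constant abelian sheaf $M$ on $X_K$, the map $\Hup^i_{\et}(X_K;M) \to \Hup^i_{\et}(Y_K;M)$ is bijective for $i<n$ and injective for $i=n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Descend $X$ to a variety $X_0$ over a finitely generated subfield $k_0 \subset k$. Embed the algebraic closure $\kbar_0 \subset \kbar$ of $k_0$ into $\CC$. Apply Theorem \ref{thm:main} to $X_0$, and let $Y$ be the basechange of $Y^n$ to $k$.

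Since $Y^n(\CC)$ is good, every class of positive degree with finite local coefficients dies on a finite cover. Use Recollection \ref{rec:etale}(1), and then Recollection \ref{rec:etale}(2) for the extensions $\CC \supset \kbar_0 \subset \kbar$. Together with Theorem \ref{thm:main}, this proves both claims for $K = \kbar$.

For $K = k$, the first claim follows from Recollection \ref{rec:etale}(3). For the second, we have shown that the cone of $\RG_{\et}(X_{\kbar};M) \to \RG_{\et}(Y_{\kbar};M)$ has no cohomology in degrees $<n$. The corresponding cone over $k$ is obtained from it by taking derived $\mathrm{Gal}(\kbar/k)$-invariants, which preserves this vanishing.
\end{proof}

\end{document}
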